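\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[a4paper,width={16cm},left=2.5cm,bottom=3cm,top=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Teich}{\mathcal{T}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\dV}{\,{\rm dVol}_g}
\DeclareMathOperator{\re}{Re}

\title[Generic regularity of stationary measures]{Generic regularity of stationary measures on surfaces}
\author{Claude}
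\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a closed surface, a stationary measure for a Laplace eigenvalue is the area measure of a conformal metric with finitely many conical singularities. The known bounds on their number grow with the genus. We prove that, in almost every conformal class on an orientable surface of genus at least three, every maximizer of the first eigenvalue has at most one conical singularity. It has none unless the associated harmonic map is non-conformal and has two independent Jacobi fields that change its energy density. The proof rests on a statement valid for all eigenvalues: in a generic conformal class, the number of branch points of a harmonic map to a sphere is controlled by its Jacobi fields, unless the map factors through a circle or a two-sphere.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intr}
Let $(M,g)$ be a closed, connected, oriented Riemannian surface of genus $G$. Call a Radon probability measure $\mu$ \emph{admissible} if $H^1(M,g)$ embeds compactly in $L^2(M,\mu)$. For such a measure the problem $-\Delta_gu=\la u\mu$ has a discrete spectrum
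\[
0=\la_0(g,\mu)<\la_1(g,\mu)\le\la_2(g,\mu)\le\dots,
\]
which depends on $g$ only through its conformal class $[g]$. The following notion is due to Ambrosio and Siclari \cite{AS}.

\begin{definition}
An admissible measure $\mu$ is \emph{stationary} for $n\ge1$ if
\[
\limsup_{\e\to0^+}\frac{\la_n(g,(1-\e)\mu+\e\nu)-\la_n(g,\mu)}{\e}\le0\qquad\text{for all admissible }\nu.
\]
\end{definition}

By the main theorem of \cite{AS}, if $\mu$ is stationary for $n$ then there are $m\ge2$ eigenfunctions $\varphi_1,\dots,\varphi_m$ of $\la_n(g,\mu)$, orthonormal in $L^2(M,\mu)$, and weights $\gamma_i>0$ such that
\begin{equation}\label{eq_AS}
\Phi=(\sqrt{\gamma_1}\varphi_1,\dots,\sqrt{\gamma_m}\varphi_m):M\to\Sp^{m-1}\ \text{ is harmonic},\qquad
\mu=\frac{|\nabla_g\Phi|^2}{\la_n(g,\mu)}\,{\rm Vol}_g.
\end{equation}
In particular $\sum_i\gamma_i=1$, and $\mu$ is the area measure of a metric conformal to $g$. At a zero of $d\Phi$ of order $b$ this metric has a conical singularity of angle $2\pi(b+1)$, and elsewhere it is smooth. We write $B(\Phi)$ for the sum of the orders of the zeros of $d\Phi$.

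These points are all that separates a maximizing measure from a smooth Riemannian metric. This paper asks how many of them there are in a typical conformal class.

\subsection{Conical singularities of conformally maximal metrics}
The supremum of $\la_n(g,\mu)$ over admissible measures equals the conformal eigenvalue $\Lambda_n(M,[g])$, defined with smooth conformal metrics of unit area \cite{AS}. For $n=1$ it is attained in every conformal class, provided conical singularities are allowed. This is a theorem of Petrides \cite{P}; see also \cite{Ko,NS}.

Such singularities do occur. Nayatani and Shoda \cite{NaSh} proved that in genus two $\la_1$ is maximized by certain double covers of the round sphere, which have six conical points. For some of their metrics $\la_1$ has multiplicity exactly three. These remain maximizers when the six branch values are moved slightly, so in genus two the singularities are present on a non-empty open set of conformal classes.

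On the torus and on the Klein bottle, maximizers of $\la_1$ among all metrics are smooth; see \cite{CKM}. In higher genus the known general results are bounds on $B(\Phi)$. Motivated by the expectation that extremal metrics have few singular points, Karpukhin \cite{K_YY} proved that
\[
B(\Phi)\le C(G+1)(G+n),\qquad\text{and}\qquad B(\Phi)\le 2G-2\ \text{ if $\Phi$ is not conformal}.
\]
In the same paper he showed that the Yang--Yau inequality is strict beyond genus two:
\begin{equation}\label{ineq_YY}
\Lambda_1(M,[g])<8\pi\left\lfloor\frac{G+3}{2}\right\rfloor\qquad\text{if }G\ge3.
\end{equation}

There are also genericity theorems for branch points, the basic one being Moore's bumpy metric theorem \cite{Mo}. They are obtained by perturbing the metric of the target. That is not possible here, since the target must be a round sphere. The only parameters are the $6G-6$ coordinates of the Teichm\"uller space $\Teich$.

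\subsection{Main results}
Two kinds of harmonic maps exist in every conformal class and always have many branch points.

\begin{definition}
A non-constant harmonic map $\Phi:M\to\Sp^{m-1}$ is \emph{reducible} if it takes values in a great circle, or if $\Phi=\Psi\circ f$ with $f:M\to\Sp^2$ holomorphic and $\Psi:\Sp^2\to\Sp^{m-1}$ harmonic. Otherwise it is \emph{irreducible}. The \emph{degeneracy} of $\Phi$ is
\[
\delta(\Phi):=\dim\left\{\langle\nabla_g\Phi,\nabla_gJ\rangle:\ J\text{ is a Jacobi field along }\Phi\right\}.
\]
\end{definition}

Thus $\delta(\Phi)$ counts the infinitesimal deformations of the measure in \eqref{eq_AS}. Rotations of the target, and other changes of the eigenfunctions that leave the measure fixed, do not contribute to it. Our first theorem applies to stationary measures for every $n$.

\begin{theorem}\label{theor_general}
Let $G\ge2$. There is a meagre set $\NN\subset\Teich$ of measure zero such that, if $[g]\notin\NN$, every irreducible harmonic map $\Phi$ from $(M,g)$ to a round sphere of any dimension satisfies
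\begin{equation}\label{ineq_general}
B(\Phi)\le\tfrac32\,\delta(\Phi).
\end{equation}
If in addition $G\ge3$, $\Phi$ is not conformal and $B(\Phi)<2G-2$, then
\begin{equation}\label{ineq_improved}
B(\Phi)\le\tfrac12\,\delta(\Phi).
\end{equation}
\end{theorem}

For the first eigenvalue we can control both the degeneracy and the reducible maps. This gives our main result.

\begin{theorem}\label{theor_main}
Let $G\ge3$ and $[g]\notin\NN$. Let $\mu$ be stationary for $n=1$, and let $\Phi$, $m$, $\gamma_i$ be as in \eqref{eq_AS}.
\begin{enumerate}[\rm(i)]
\item If $m\ge3$, then $B(\Phi)\le1$. Moreover $B(\Phi)=0$, unless $\Phi$ is non-conformal, $\delta(\Phi)=2$, and at least two of the weights $\gamma_i$ are $\ge1/3$.
\item If $m=2$, then $\mu$ is not a local maximizer: its density is a $C^\infty$ limit of probability densities with strictly larger first eigenvalue.
\end{enumerate}
\end{theorem}

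Maximizers exist and are stationary, so we obtain a bound that does not depend on the genus.

\begin{corollary}\label{cor_main}
Let $G\ge3$. For almost every conformal class $[g]$, every metric attaining $\Lambda_1(M,[g])$ is smooth except for at most one conical singularity, of angle $4\pi$.
\end{corollary}

By the examples of \cite{NaSh}, the corollary is false for $G=2$.

The idea of the proof is as follows. Near a zero $p$ of $d\Phi$, a holomorphic vector field $X$ with a pole at $p$ defines a variation of the conformal structure, known as a Schiffer variation. The derivative $X\Phi$ is smooth, and it is an infinitesimal deformation of $\Phi$ that changes the type of the singularity at $p$. On the other hand, Sard's theorem shows that in a generic class every variation of the conformal structure is accompanied by an infinitesimal deformation that preserves this type. The difference of the two deformations is a Jacobi field. Most of the work goes into showing that enough of these Jacobi fields change the measure.

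Several ingredients are borrowed. That branch points of minimal surfaces produce Jacobi fields is at the heart of \cite{BT,Mo}. Proposition~\ref{prop_factor} is a real analytic variant of the factorization theorems of \cite{GOR,Sa}. The threshold $1/3$ comes from conformal vector fields of the sphere, as in El Soufi \cite{E} and Mukherjee \cite{Mu}, and the count of Jacobi fields by means of the scalar spectrum follows \cite{K_index,Mu}.

\begin{remark}
We do not prove full generic smoothness. We expect that the single singular point allowed by Corollary~\ref{cor_main} does not occur, but the argument cannot exclude it, because a simple branch point needs two Jacobi fields and the first eigenvalue leaves room for exactly two. The results also say nothing about a prescribed conformal class, such as that of a maximizer of $\la_1$ among all metrics.
\end{remark}

Section~\ref{sec_func} describes $\Phi$ near its branch points, constructs $\NN$ and proves the factorization result. Theorems~\ref{theor_general} and~\ref{theor_main} are proved in Section~\ref{sec_reg}.

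\section{Functional setting, normal coordinates, generic variations and factorization}\label{sec_func}

\subsection{Functional setting}
From now on $G\ge2$ and $\Phi:M\to\Sp^{m-1}\subset\R^m$ is a non-constant harmonic map. A dot between vectors denotes the complex bilinear extension of the scalar product of $\R^m$. We set
\[
V:=|\nabla_g\Phi|^2,\qquad L:=-\Delta_g-V,\qquad K:=\{u\in C^\infty(M,\R):Lu=0\}.
\]
The components of $\Phi$ belong to $K$. A \emph{Jacobi field} is a smooth map $J:M\to\R^m$ with
\begin{equation}\label{eq_jacobi}
J\cdot\Phi=0,\qquad LJ=W\Phi,\qquad\text{where }W:=2\langle\nabla_g\Phi,\nabla_gJ\rangle.
\end{equation}

Let $j$ be the complex structure of $(M,g)$ and let $*\alpha=-\alpha\circ j$ on $1$-forms. The equations $L\Phi=0$ and $Lu=0$ can be written in terms of $j$ alone:
\begin{equation}\label{eq_system}
d{*d\Phi}+\Phi\,\omega=0,\qquad d{*du}+u\,\omega=0,\qquad\omega:=\sum_kd\Phi^k\wedge*d\Phi^k.
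\end{equation}
In a holomorphic coordinate $z$, the map $\Phi$ and the elements of $K$ are real analytic, and
\[
\Phi_{z\bar z}+e\,\Phi=0,\qquad u_{z\bar z}+e\,u=0,\qquad e:=\Phi_z\cdot\Phi_{\bar z}.
\]
The pull-back $T:=d\Phi\cdot d\Phi$ of the round metric splits as
\[
T=Q+2\sigma+\overline Q,\qquad\sigma:=e\,dz\,d\bar z=\tfrac14Vg,\qquad Q:=q\,dz^2,\quad q:=\Phi_z\cdot\Phi_z.
\]
The Hopf differential $Q$ is holomorphic, and $\Phi$ is called conformal when $Q=0$.

We use three classical facts. A harmonic map of rank at most one takes values in a geodesic \cite{Sam}. Isolated singularities of harmonic maps of finite energy on a surface are removable \cite{SU}. A non-constant harmonic map $\Psi:\Sp^2\to\Sp^{m-1}$ is a branched minimal immersion, so that $\int|\nabla\Psi|^2\ge8\pi$.

\subsection{Normal coordinates}

\begin{proposition}\label{prop_normal}
For every $p\in M$ there are an integer $b\ge0$ and a holomorphic coordinate $z$ centred at $p$ such that $\Phi_z=z^bA$, with $A$ real analytic and $A(0)\neq0$, and
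\begin{equation}\label{eq_normal}
\sigma=\exp(f)\,|z^bdz|^2,\qquad\text{with $f$ real analytic and divisible by $z\bar z$.}
\end{equation}
\end{proposition}

\begin{proof}
Regard $\Phi_z$ as a convergent power series in two independent variables $z,\bar z$, and write $\Phi_z=z^bA$ with $b$ maximal. The harmonic map equation gives $A_{\bar z}=-(\Phi_{\bar z}\cdot A)\Phi$. Hence $A(0,\cdot)$ is a non-zero solution of a linear ordinary differential equation, and $A(0,0)\ne0$.

Separating the purely holomorphic and antiholomorphic terms, write $\log|A|^2=h+\bar h+f$ with $h$ holomorphic and $f$ divisible by $z\bar z$. The required coordinate is a solution $w$ of $w^bdw=z^b\exp(h)\,dz$ with $w(0)=0$.
\end{proof}

Let $p_1,\dots,p_s$ be the zeros of $d\Phi$, let $b_i\ge1$ be their orders, and put $M^*:=M\setminus\{p_1,\dots,p_s\}$. We fix a coordinate as above at each $p_i$, and drop the index $i$ when we work at one point.

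Let $R(z):=\exp(2\pi{\rm i}/(b+1))\,z$. This rotation preserves $z^bdz$. For a series $F$ in $z,\bar z$ put
\[
DF:=F\circ R-F,
\]
and let $o(F)$ be the lowest degree occurring in $DF$, with $o(F)=\infty$ if $DF=0$. When $b=1$ and $F$ is a power series, $o(F)$ is the lowest odd degree occurring in $F$.

For $c\in\CC\setminus\{0\}$ consider the real vector field
\[
X_c:=c\,z^{-b}\partial_z+\bar c\,\bar z^{-b}\partial_{\bar z}.
\]
In the variable $x_1+{\rm i}x_2=z^{b+1}/((b+1)c)$ it equals $\partial_{x_1}$. So it commutes with $R$ and with $\Delta_0:=|z|^{-2b}\partial_z\partial_{\bar z}$. It lowers degrees by $b+1$.

\begin{proposition}\label{prop_hom}
Let $P$ be real analytic and positively homogeneous on $\CC\setminus\{0\}$. If $X_cP=0$, then $P\circ R=P$.
\end{proposition}

\begin{proof}
On a sector that is mapped bijectively onto $\{x_2>0\}$, the function $P$ is homogeneous and independent of $x_1$. Thus $P=Cx_2^\alpha$ there. If $C\ne0$, analyticity across a boundary ray of the sector forces $\alpha$ to be a non-negative integer. By analytic continuation, either $P=0$ or $P=Cx_2^\alpha$ on all of $\CC\setminus\{0\}$, and $x_2$ is $R$-invariant.
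\end{proof}

\subsection{Variations at a generic conformal class}
A \emph{variation} of $j$ is a smooth field of endomorphisms $j'$ of $TM$ that anticommutes with $j$. The space $\Teich$ is covered by countably many charts, each carrying a smooth family $j_t$ of complex structures. Every variation of $j_t$ can be written uniquely as
\begin{equation}\label{eq_slice}
j'=\partial_\tau j_t+\Lie_Zj_t,
\end{equation}
with $\tau\in T_t\Teich$ and $Z$ a smooth vector field; see \cite{Tr}.

For two formal tensors $S',S$ at $p_i$, we write $S'\prec S$ if every Taylor coefficient that vanishes for $S$ also vanishes for $S'$. Coefficients are taken with respect to the monomials in $z,\bar z,dz,d\bar z$.

\begin{definition}\label{def_lift}
Let $j'$ be a variation. Let $\Phi'$ be a smooth map with $\Phi'\cdot\Phi=0$, such that $(j',\Phi')$ solves the linearization of the first equation in \eqref{eq_system}, and let $T'$ be the corresponding variation of $T$. We call $\Phi'$ an \emph{equisingular lift} of $j'$ if the following holds. For every $u\in K$ there are a smooth $u'$, such that $(j',\Phi',u')$ solves the linearization of the second equation, and formal real vector fields $\eta_i$ at the points $p_i$, such that as formal series at $p_i$
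\begin{equation}\label{eq_equising}
j'+\Lie_{\eta_i}j=0,\qquad T'+\Lie_{\eta_i}T\prec T,\qquad u'+\eta_iu\prec u.
\end{equation}
\end{definition}

The fields $\eta_i$ need not vanish at $p_i$. They account for the motion of the points and of the coordinates.

\begin{proposition}\label{prop_lift}
There is a meagre set $\NN_1\subset\Teich$ of measure zero with the following property. If $[g]\notin\NN_1$, then for every non-constant harmonic map $\Phi$ from $(M,g)$ to a sphere there is a linear map $j'\mapsto\Phi'$ that assigns an equisingular lift to each variation.
\end{proposition}

\begin{proof}
\emph{Step 1: a form of Sard's theorem.} Let $P$ be a second countable finite dimensional manifold, $\pi:P\to\Teich$ a smooth map, and $\mathcal F$ a countable family of smooth real functions on $P$. For $x\in P$ let
\[
H_x:=\bigcap\{\ker dF(x):F\in\mathcal F,\ F(x)=0\}.
\]
We claim that $d\pi(H_x)=T_{\pi(x)}\Teich$ whenever $\pi(x)$ lies outside a meagre null set.

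For each finite subfamily of $\mathcal F$, the common zeros at which the differentials are independent form a submanifold. The critical values of $\pi$ on it form a $\sigma$-compact null set. There are countably many such submanifolds, and each $x$ lies on one whose tangent space at $x$ is $H_x$. This proves the claim.

\emph{Step 2: finitely many conditions.} Fix integers $m,r,s,N$ and a chart of $\Teich$. The left hand sides of \eqref{eq_system}, written for $j_t$, a map $\Phi$ into $\R^m$ and $r$ functions $u_1,\dots,u_r$, define a smooth Fredholm map
\[
\mathcal E:\Teich\times H^3(M,\R^{m+r})\to H^1(M,\R^{m+r})
\]
over this chart. Here $2$-forms are identified with functions by a fixed area form. Near a given zero, $\mathcal E$ is transverse to some finite dimensional space $C$ of smooth maps. So, near that zero, $P_0:=\mathcal E^{-1}(C)$ is a finite dimensional manifold containing all zeros of $\mathcal E$. By elliptic regularity the evaluation map $P_0\times M\to\R^{m+r}$ is smooth. By separability, countably many such manifolds cover $\mathcal E^{-1}(0)$.

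Let $P$ be the product of $P_0$ with $s$ copies of the manifold of $(N+1)$-jets at $0$ of local diffeomorphisms $\chi_i$ from $\CC$ to $M$. Let $\mathcal F$ consist of
\begin{itemize}
\item the components of $\mathcal E:P_0\to C$;
\item the functions $|\Phi(y)|^2-1$, for $y$ in a countable dense subset of $M$;
\item the real and imaginary parts of the Taylor coefficients of order at most $N$ of $\chi_i^*j_t-j_{\CC}$, $\chi_i^*T$ and $u_k\circ\chi_i$, where $j_{\CC}$ is the standard complex structure.
\end{itemize}
Let $\NN_1$ be the union of the exceptional sets of Step 1 over these countably many choices.

Now let $t\notin\NN_1$, let $\Phi$ be harmonic for $j_t$, and let $u_1,\dots,u_r\in K$. Apply Step 1 at the point of $P$ given by these data and by the normal coordinates at $p_1,\dots,p_s$. A tangent vector to the $i$-th jet manifold is the jet of a vector field $\eta_i$, and the derivative of $\chi_i^*S$ is $\chi_i^*(S'+\Lie_{\eta_i}S)$. Hence for every $\tau\in T_t\Teich$ we obtain $\Phi',u_k',\eta_i$ that satisfy $\Phi'\cdot\Phi=0$, the linearized equations with $j'=\partial_\tau j_t$, and \eqref{eq_equising} up to order $N$ for each $u_k$.

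\emph{Step 3: all conditions at once.} The pairs $(\tau,\Phi')$ solving the first linearized equation form a finite dimensional space. For each choice of $(N;u_1,\dots,u_r)$, the pairs that can be completed as in Step 2 form a subspace that projects onto $T_t\Teich$. Any two of these subspaces contain a third. So one of minimal dimension is contained in all the others, and we choose a linear section $\tau\mapsto(\tau,\Phi')$ with values in it.

Fix $\tau$ and $u\in K$. For every $N$, the choices of $u'$ and of the $(N+1)$-jets of the $\eta_i$ for which \eqref{eq_equising} holds up to order $N$ form a non-empty finite dimensional affine space. An inverse sequence of such spaces has a non-empty limit, because the images in each term stabilize. Thus $\Phi'$ is an equisingular lift of $\partial_\tau j_t$. For a general variation \eqref{eq_slice}, replace $(\Phi',u',\eta_i)$ by $(\Phi'+Z\Phi,\,u'+Zu,\,\eta_i-Z)$.
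\end{proof}

A first consequence is that Jacobi fields preserve the Hopf differential.

\begin{proposition}\label{prop_hopf}
If $[g]\notin\NN_1$, every Jacobi field $J$ along $\Phi$ satisfies $J_z\cdot\Phi_z=0$.
\end{proposition}

\begin{proof}
Let $j'$ be any variation, $*'$ the induced variation of $*$, and $\Phi'$ a lift. Then
\[
d{*d\Phi'}+\Phi'\omega+d{*'d\Phi}+\Phi\,\omega'=0.
\]
Take the scalar product with $J$ and integrate. By \eqref{eq_jacobi}, the first two terms give $-\int_MW\,\Phi\cdot\Phi'\dV=0$ and the last one vanishes. Therefore $\sum_k\int_MdJ^k\wedge*'d\Phi^k=0$. Locally $*'dz=a\,d\bar z$, where $a$ is an arbitrary smooth complex function, and the integrand is $2\re(a\,J_z\cdot\Phi_z\,dz\wedge d\bar z)$.
\end{proof}

\subsection{Factorization}
Let $f:M\to M'$ be a holomorphic map of degree $d\ge2$ onto a Riemann surface of genus $G'$, with $r$ branch values. The total ramification of $f$ is $2G-2-d(2G'-2)$, and this bounds $r$. Covers of a given topological type depend on $3G'-3+r$ complex parameters. This number is at most $2G-2<3G-3$ if $G'\ge1$. It is also less than $3G-3$ if $G'=0$ and $r<3G$.

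Hence there is a meagre null set $\NN_2\subset\Teich$ outside which every such $f$ satisfies
\begin{equation}\label{eq_riemann}
M'=\Sp^2,\qquad 3G\le r\le2d+2G-2,\qquad\text{and therefore}\quad d\ge\left\lfloor\frac{G+3}2\right\rfloor.
\end{equation}
We define $\NN:=\NN_1\cup\NN_2$.

Let $F:M^*\to\R^k$ be a map whose components are quotients of real analytic functions on $M$, with denominators that do not vanish on $M^*$. By a \emph{local symmetry} of $(\sigma,F)$ we mean a germ of a holomorphic map $h$, between points of $M^*$, such that $h^*\sigma=\sigma$ and $F\circ h=F$.

\begin{proposition}\label{prop_factor}
Suppose that $dF$ has rank two somewhere and that $(\sigma,F)$ has a local symmetry other than the identity. Then there is a holomorphic map $f:M\to M'$ of degree $d\ge2$ onto a compact Riemann surface whose local deck transformations, outside a finite set, are local symmetries of $(\sigma,F)$.
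\end{proposition}

\begin{proof}
Let $\Gamma$ be the space of local symmetries with the topology of germs. It is Hausdorff, and the source and target maps $\pi_1,\pi_2:\Gamma\to M^*$ are local biholomorphisms.

The fibres of $\pi_1$ have bounded cardinality. Indeed, suppose that $dF(x)$ has rank two. Then a germ $h$ at $x$ is determined by $h(x)$, which is an isolated point of $F^{-1}(F(x))$. The graph of $F$ is subanalytic in $M\times(\R\mathbb P^1)^k$, so the number of connected components of the fibres of $F$ is bounded \cite{BM}. This gives a bound at a dense set of points $x$. It extends to all points because $\pi_1$ is a local homeomorphism on a Hausdorff space. Taking inverses gives the same bound for $\pi_2$.

The map $(\pi_1,\pi_2):\Gamma\to M^*\times M^*$ is proper. To see this, let $h_l$ be germs from $x_l$ to $y_l$, with $x_l\to x$ and $y_l\to y$ in $M^*$. In terms of the exponential map of the analytic metric $\sigma$ we have $h_l=\exp_{y_l}\circ\, dh_l\circ\exp_{x_l}^{-1}$. For large $l$ this formula extends $h_l$ to a fixed ball around $x$, where it preserves $\sigma$ and $F$ by analyticity. There are finitely many germs at $x$, so along a subsequence the extensions coincide, and this subsequence converges in $\Gamma$.

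The image of $\Gamma$ is therefore a closed complex analytic curve in $M^*\times M^*$. It has finite area for a smooth product metric on $M\times M$, because both projections have bounded fibres. The complement of $M^*\times M^*$ is an analytic set. By Bishop's extension theorem \cite{Bi}, the closure $\overline\Gamma$ of the image is an analytic curve in $M\times M$.

The curve $\overline\Gamma$ has no horizontal or vertical component. It contains the diagonal and at least one other component, so its first projection has degree $d\ge2$. Its fibres define a holomorphic map from $M$ to the symmetric product ${\rm Sym}^dM$. Being related by a local symmetry is an equivalence relation, and outside a finite set this map sends a point to its equivalence class, which consists of $d$ distinct points. Let $M'$ be the normalization of the image and $f$ the induced map. Then $f$ has degree $d$, and the $d$ local symmetries at a general point are its $d$ local deck transformations.
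\end{proof}

\begin{corollary}\label{cor_factor}
Let $[g]\notin\NN$. If $\Phi\circ R=\Phi$ near some $p_i$, then $\Phi$ is reducible.
\end{corollary}

\begin{proof}
If $\Phi$ has rank at most one, it takes values in a great circle. Otherwise Proposition~\ref{prop_factor} with $F=\Phi$, together with \eqref{eq_riemann}, gives $\Phi=\Psi\circ f$ with $f:M\to\Sp^2$. The map $\Psi$ has finite energy and is harmonic outside a finite set, hence everywhere.
\end{proof}

\section{Regularity theory in a generic conformal class}\label{sec_reg}
Throughout this section $[g]\notin\NN$, and we fix a linear map $j'\mapsto\Phi'$ as in Proposition~\ref{prop_lift}. Consider the real vector space of principal parts
\[
\VV:=\Big\{v=(v_1,\dots,v_s):\ v_i=\sum_{k=1}^{b_i}c_{i,k}z^{-k},\ c_{i,k}\in\CC\Big\},\qquad\dim_\R\VV=2B(\Phi).
\]
Using fixed cut-off functions, we associate linearly to $v\in\VV$ a smooth vector field $X$ on $M^*$ that equals $v_i\partial_z+\bar v_i\partial_{\bar z}$ near $p_i$. The variation $j':=\Lie_Xj$ vanishes near each $p_i$, so it is smooth on $M$. Let $\Phi'$ be its equisingular lift.

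The system \eqref{eq_system} is invariant under diffeomorphisms, so $(j',X\Phi,Xu)$ solves its linearization on $M^*$ for every $u\in K$. By Proposition~\ref{prop_normal}, $X\Phi$ is smooth on all of $M$. Subtracting the two solutions, we find that
\[
J_v:=X\Phi-\Phi'
\]
is a Jacobi field. Put $W_v:=2\langle\nabla_g\Phi,\nabla_gJ_v\rangle$. In the same way, for $u\in K$ and $u'$ as in Definition~\ref{def_lift},
\begin{equation}\label{eq_uhat}
\hat u:=Xu-u'\qquad\text{satisfies}\qquad L\hat u=W_vu\quad\text{on }M^*.
\end{equation}

The linear map $v\mapsto W_v$ has rank at most $\delta(\Phi)$. To prove Theorem~\ref{theor_general} we must therefore understand its kernel
\[
\VV_0:=\{v\in\VV:W_v=0\}.
\]
The key fact is that a non-zero element of $\VV_0$ forces a local symmetry.

\begin{proposition}\label{prop_symmetry}
Let $v\in\VV_0$, and let $\eta_i$ be formal vector fields satisfying the first two conditions in \eqref{eq_equising}. Then, for every $i$:
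\begin{enumerate}[\rm(a)]
\item $v_i=c_iz^{-b_i}$ for some $c_i\in\CC$, and $\eta_i$ vanishes at $p_i$;
\item if $c_i\ne0$, then $\sigma$, $Q$ and $\eta_i$ are invariant under the rotation $R$ at $p_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $j'=0$ near $p$, the field $\eta$ is formally holomorphic. So $Y:=X+\eta$ has the form $y\,\partial_z+\bar y\,\partial_{\bar z}$, where $y$ is a formal Laurent series in $z$ with principal part $v_i$.

The symmetric tensor $dJ_v\cdot d\Phi$ vanishes: its trace is $W_v/2=0$, and its trace-free part is zero by Proposition~\ref{prop_hopf}. Hence $T'=\Lie_XT$, and \eqref{eq_equising} gives
\begin{equation}\label{eq_Y}
\Lie_Y\sigma\prec\sigma,\qquad\Lie_YQ\prec Q.
\end{equation}
Define $\beta:=z^{-b}\,\partial_z(z^by)$, so that $\Lie_Y(z^bdz)=\beta\,z^bdz$. With $f$ as in \eqref{eq_normal},
\[
\Lie_Y\sigma=H\sigma,\qquad H:=Yf+\beta+\bar\beta.
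\]
The first relation in \eqref{eq_Y} says that $H\exp(f)$ is a power series containing only monomials that occur in $\exp(f)$. It follows that
\begin{equation}\label{eq_H}
H\text{ is a power series}\qquad\text{and}\qquad o(H)\ge o(f).
\end{equation}

(a) The series $f$ is divisible by $z\bar z$. So every monomial of $yf_z$ contains a positive power of $\bar z$, and every monomial of $\bar yf_{\bar z}$ contains a positive power of $z$. Thus for $k\ge1$ the coefficient of $z^{-k}$ in $H$ equals that in $\beta$, and by \eqref{eq_H} the series $\beta$ has no pole. This means that $y=cz^{-b}+O(z)$, which is (a).

(b) Now $Y=X_c+\eta$ with $c\neq0$, and
\[
\eta=2\re\sum_{k\ge0}a_kz^{k+1}\partial_z,\qquad\beta=\sum_{k\ge0}(b+k+1)a_kz^k.
\]
Put $\ell:=o(f)$ and $\ell':=o(\beta)\ge1$. The terms of $\eta$ with $k<\ell'$ commute with $R$, and $f=O(|z|^2)$. Hence $o(\eta f)\ge\min\{\ell,\ell'+2\}$. By \eqref{eq_H},
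\begin{equation}\label{eq_DH}
X_c(Df)+D(\eta f)+2\re D\beta\qquad\text{has no term of degree less than }\ell.
\end{equation}
If $\ell'<\ell-b-1$, nothing could cancel the term of degree $\ell'$ in $2\re D\beta$. So $\ell'\ge\ell-b-1$.

Suppose that $\ell<\infty$, and let $P\ne0$ be the term of degree $\ell$ in $Df$. The terms of degree $\ell-b-1$ in \eqref{eq_DH} show that $X_cP$ is harmonic. Then $X_c\Delta_0P=0$, so $\Delta_0P$ is $R$-invariant by Proposition~\ref{prop_hom}. The average of $P$ over the powers of $R$ is zero, and so is that of $\Delta_0P$. Therefore $\Delta_0P=0$. But a harmonic polynomial divisible by $z\bar z$ is zero, a contradiction. We conclude that $\ell=\ell'=\infty$, so $\sigma$ and $\eta$ are invariant.

Finally, $Q=q_0\,(z^bdz)^2$ with $q_0$ holomorphic, and
\[
\Lie_YQ=(X_cq_0+\eta q_0+2\beta q_0)\,(z^bdz)^2.
\]
If $k:=o(q_0)$ were finite, the bracket would contain the monomial $z^{k-b-1}$ with a non-zero coefficient. This monomial is not $R$-invariant and has degree less than $k$, so it does not occur in $q_0$. That contradicts \eqref{eq_Y}. Hence $Q$ is invariant.
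\end{proof}

A symmetry of $\sigma$ and $Q$ need not be a symmetry of $\Phi$, so we turn to the eigenfunctions. Let $I:=\{i:b_i=1\}$, and let $\VV_I\cong\CC^I$ be the space of those $v$ with $v_i=c_i/z$ for $i\in I$ and $v_i=0$ otherwise.

\begin{proposition}\label{prop_lowering}
Let $v\in\VV_0\cap\VV_I$ and $S:=\{i\in I:c_i\ne0\}$.
\begin{enumerate}[\rm(a)]
\item Every $u\in K$ satisfies $\re\sum_{i\in I}c_i\,u_z(p_i)^2=0$.
\item Suppose that some $u\in K$ has $du(p_i)=0$ for all $i\in I$ and is not even in $z$ at some $p_i$ with $i\in S$. Then there is $w\in K$ such that $dw(p_i)=0$ for all $i\in I\setminus S$ and $dw(p_i)\ne0$ for some $i\in S$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq_uhat} we have $L\hat u=0$ on $M^*$, and $\hat u$ is smooth away from the points $p_i$ with $i\in S$.

(a) Let $i\in S$ and $a:=u_z(p_i)$. Since $u_{z\bar z}=-eu$ vanishes at $p_i$, near this point
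\[
u=u(p_i)+2\re(az)+O(|z|^2),\qquad\hat u=2\re\frac{c_ia}{z}+\text{a Lipschitz function}.
\]
In polar coordinates it follows that
\[
\lim_{r\to0}\int_0^{2\pi}(u\,\partial_r\hat u-\hat u\,\partial_ru)\,r\,d\theta=-8\pi\re(c_ia^2).
\]
By Green's formula, the sum of these limits over $i\in S$ is zero.

(b) Now $\hat u$ is bounded, so its singularities are removable and $\hat u\in K$. At each $p_i$ with $i\in I$ we write
\[
\hat u=Xu+\eta_iu-(u'+\eta_iu),\qquad u'+\eta_iu\prec u.
\]
If $i\notin S$, then $X=0$ near $p_i$, while $\eta_i$ and $du$ both vanish at $p_i$. Hence $d\hat u(p_i)=0$.

If $i\in S$, then $\eta_i$ vanishes at $p_i$ and commutes with $R$, by Proposition~\ref{prop_symmetry}. So $o(\eta_iu)$ and $o(u'+\eta_iu)$ are at least $o(u)$. By Proposition~\ref{prop_hom}, $X_{c_i}$ does not annihilate a non-zero homogeneous polynomial of odd degree. Therefore
\[
o(\hat u)=o(u)-2\qquad\text{at $p_i$, for every }i\in S.
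\]
Either $\hat u$ is the required function, or it satisfies the hypothesis of (b) and we repeat the construction. The minimum of $o(u)$ over $S$ is a finite odd number that drops by two at each step. When it reaches $1$ we have found $w$.
\end{proof}

\begin{proposition}\label{prop_injective}
Suppose that $G\ge3$, $Q\ne0$ and $B(\Phi)<2G-2$. Then $\VV_0=\{0\}$.
\end{proposition}

\begin{proof}
The expressions
\[
\phi:=\frac{|q|^2}{e^2},\qquad\psi:=\frac{\bar q\,\phi_z^2}{e^2}
\]
do not depend on the holomorphic coordinate. They define a map $F=(\phi,\psi):M^*\to\R\times\CC$ of the kind considered in Proposition~\ref{prop_factor}.

We first check that $dF$ has rank two somewhere. The differential $Q$ has $4G-4>2B(\Phi)$ zeros, counted with multiplicity. So there is a point where its order $k$ exceeds twice the order $b\ge0$ of $d\Phi$. Near that point $\phi$ is $|z|^{2(k-2b)}$ times a positive analytic function. The nearby level sets of $\phi$ are therefore regular closed curves around the point. Along each of them $\psi$ has winding number $-(k+2)\ne0$, so $\psi$ is not constant there. This proves the assertion about the rank.

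Suppose that $\VV_0\neq\{0\}$. By Proposition~\ref{prop_symmetry}, the rotation $R$ at some $p_i$ preserves $\sigma$ and $Q$, so it gives local symmetries of $(\sigma,F)$. Proposition~\ref{prop_factor} and \eqref{eq_riemann} provide $f:M\to\Sp^2$, of degree $d\ge2$, whose local deck transformations preserve $\sigma$, $\phi$ and $\psi$. They then preserve $Q$ as well, since $\bar q=e^2\psi/\phi_z^2$.

Thus $Q=f^*Q_0$, where $Q_0\ne0$ is a quadratic differential on $\Sp^2$ that is holomorphic outside a finite set and integrable. Its singularities are at most simple poles, and so it has at least four poles. Since $Q$ is holomorphic, $f$ is ramified at every point over a pole. Each pole therefore accounts for at least $d/2$ of the total ramification $2d+2G-2$. It follows that $f$ has at most $4+(2G-2)=2G+2$ branch values. For $G\ge3$ this is less than $3G$, in contradiction with \eqref{eq_riemann}.
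\end{proof}

\begin{proof}[Proof of Theorem~\ref{theor_general}]
Inequality \eqref{ineq_improved} follows from Proposition~\ref{prop_injective}, because $\dim_\R\VV=2B(\Phi)$.

To prove \eqref{ineq_general}, let $B':=\sum_i(b_i-1)$. Let $\VV'$ be the subspace, of dimension $2B'$, on which every $v_i$ has a pole of order less than $b_i$. By Proposition~\ref{prop_symmetry}(a), $\VV_0\cap(\VV_I\oplus\VV')\subset\VV_I$. Hence the rank $\delta'$ of $v\mapsto W_v$ on $\VV_I$ satisfies
\[
\delta'+2B'\le\delta(\Phi).
\]
Let $\mathcal A$ be the space of real linear functionals on $\VV_I\cong\CC^I$ that vanish on $\VV_0\cap\VV_I$. Its dimension is $\delta'$. Say that a functional is supported in $S\subset I$ if it depends only on the coordinates $c_i$ with $i\in S$.

We claim that if $v\in\VV_0\cap\VV_I$ is non-zero and has support $S$, then some non-zero element of $\mathcal A$ is supported in $S$. Indeed, by Corollary~\ref{cor_factor} a component of $\Phi$ satisfies the hypothesis of Proposition~\ref{prop_lowering}(b). For the resulting $w$, the functional $c\mapsto\re\sum_ic_iw_z(p_i)^2$ is non-zero and supported in $S$. It lies in $\mathcal A$ by Proposition~\ref{prop_lowering}(a).

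Let $I_0\subset I$ be a maximal set that supports no non-zero element of $\mathcal A$. By the claim, $v\mapsto W_v$ is injective on $\CC^{I_0}$, so $2|I_0|\le\delta'$. By maximality, for each $i\in I\setminus I_0$ some element of $\mathcal A$ is supported in $I_0\cup\{i\}$ and depends on $c_i$. These elements are linearly independent, so $|I\setminus I_0|\le\delta'$. Since $b_i\le2(b_i-1)$ for $i\notin I$, we conclude that
\[
B(\Phi)\le|I|+2B'\le\tfrac32\delta'+2B'\le\tfrac32\delta(\Phi).\qedhere
\]
\end{proof}

We now specialize to the first eigenvalue. The next proposition holds in every conformal class.

\begin{proposition}\label{prop_degeneracy}
Let $\mu$ be stationary for $n=1$, and suppose that the map $\Phi$ in \eqref{eq_AS} is irreducible. Let $h$ be the number of indices with $\gamma_i\ge1/3$. Then $\delta(\Phi)\le\min\{h,2\}$. If $\Phi$ is conformal, then $h=0$.
\end{proposition}

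\begin{proof}
For $Z:M\to\R^m$ let $\mathcal Q(Z):=\int_M(|\nabla_gZ|^2-V|Z|^2)\dV$. Since $V\,{\rm Vol}_g=\la_1(g,\mu)\,\mu$,
\begin{equation}\label{ineq_first}
\int_MZ\,d\mu=0\quad\Longrightarrow\quad\mathcal Q(Z)\ge0,\ \text{ with equality only if }LZ=0.
\end{equation}
For $a\in\R^m$ put $\Phi_a:=a\cdot\Phi$ and $Z_a:=a-\Phi_a\Phi$. Then $|Z_a|^2=|a|^2-\Phi_a^2$ and $|\nabla_gZ_a|^2=|\nabla_g\Phi_a|^2+V\Phi_a^2$. By \eqref{eq_jacobi}, a Jacobi field $J$ is $\mathcal Q$-orthogonal to every field that is pointwise perpendicular to $\Phi$. Hence
\begin{equation}\label{eq_mobius}
\mathcal Q(J+Z_a)=\mathcal Q(Z_a)=\int_MV(3\Phi_a^2-|a|^2)\dV=\la_1(g,\mu)\sum_i(3\gamma_i-1)a_i^2.
\end{equation}

Choose a space $\mathcal J$ of Jacobi fields, of dimension $\delta(\Phi)$, on which $J\mapsto W$ is injective. Let $E\subset\R^m$ be spanned by the coordinate directions with $\gamma_i<1/3$. Suppose that $J\in\mathcal J$, $a\in E$ and $\int_M(J+Z_a)\,d\mu=0$. Then \eqref{ineq_first} and \eqref{eq_mobius} give $a=0$ and $LJ=0$, so $W=0$ and $J=0$. Thus $\mathcal J\oplus E$ injects into $\R^m$, which means $\delta(\Phi)\le h$.

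Since the weights are positive and add up to one, $\delta(\Phi)\ge3$ is possible only if $m=\delta(\Phi)=3$ and all $\gamma_i=1/3$. In that case, for every $a$ there is $J\in\mathcal J$ such that $J+Z_a$ has zero mean. Then $L(J+Z_a)=0$, so $LZ_a$ is parallel to $\Phi$. The part of $LZ_a$ perpendicular to $\Phi$ is $2\langle\nabla_g\Phi_a,\nabla_g\Phi\rangle-VZ_a$. Its vanishing for all $a$ says that $2\,d\Phi\,(d\Phi)^*=V\,{\rm Id}$ on the tangent planes of $\Sp^2$. So $\Phi$ is a holomorphic or antiholomorphic map to $\Sp^2$, and is reducible. This proves $\delta(\Phi)\le2$.

Finally, let $\Phi$ be conformal. Then $2|\nabla_g\Phi_a|^2\le V|Z_a|^2$, with equality on $M^*$ exactly where $Z_a$ is tangent to the surface. Integrating, with $a$ the $i$-th coordinate vector, gives $2\gamma_i\le1-\gamma_i$. If equality holds, $Z_a$ is tangent to the surface on all of $M^*$. Its covariant derivative in the sphere is $-\Phi_a\,d\Phi$, which is also tangent. So the second fundamental form satisfies ${\rm II}(Z_a,\cdot)=0$. Being trace-free, it vanishes on the dense set where $Z_a\neq0$. Then $\Phi$ is a conformal map to a great two-sphere, and is reducible. Hence $\gamma_i<1/3$ for all $i$.
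\end{proof}

\begin{proof}[Proof of Theorem~\ref{theor_main}]
(i) The $m\ge3$ components of $\Phi$ are linearly independent, so $\Phi$ does not take values in a great circle. If $\Phi=\Psi\circ f$ with $f:M\to\Sp^2$ of degree $d$, then \eqref{eq_riemann} gives
\[
\Lambda_1(M,[g])\ge\la_1(g,\mu)=\int_MV\dV\ge8\pi d\ge8\pi\left\lfloor\frac{G+3}2\right\rfloor,
\]
which contradicts \eqref{ineq_YY}. So $\Phi$ is irreducible.

If $\Phi$ is conformal, Proposition~\ref{prop_degeneracy} gives $\delta(\Phi)=0$, and \eqref{ineq_general} gives $B(\Phi)=0$. Otherwise $\delta(\Phi)\le2$, and \eqref{ineq_general} gives $B(\Phi)\le3<2G-2$. We can then apply \eqref{ineq_improved} and obtain
\[
2B(\Phi)\le\delta(\Phi)\le\min\{h,2\}.
\]
This contains all the assertions in (i).

(ii) We have $\Phi=(\cos\theta,\sin\theta)$, where $\theta:M\to\R/2\pi\mathbb Z$ is harmonic and non-constant, and $V=|\nabla_g\theta|^2$. We first show that $\dim K=2$.

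A Jacobi field is a harmonic function, hence a constant, times $(-\sin\theta,\cos\theta)$. So $\delta(\Phi)=0$ and $\VV_0=\VV$. The form $d\theta$ has zeros because $G\ge2$, and they are all simple by Proposition~\ref{prop_symmetry}(a). Proposition~\ref{prop_lowering}(a), applied to all $v\in\VV$, shows that $du(p_i)=0$ for every $u\in K$ and every $i$. By Proposition~\ref{prop_lowering}(b), every $u\in K$ is then even at every $p_i$.

Fix $u\in K$ and suppose that $F=(\Phi,u)$ has rank two somewhere. By Proposition~\ref{prop_factor} and \eqref{eq_riemann}, $\Phi$ factors through a continuous map from $\Sp^2$ to $\Sp^1$. Then $\theta$ lifts to a real harmonic function on $M$ and is constant, which is false. So near a point where $d\theta\neq0$ we have $u=U(\theta)$, and $Lu=0$ reads $U''+U=0$. By analyticity $u$ is a linear combination of $\cos\theta$ and $\sin\theta$. Thus
\begin{equation}\label{eq_double}
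\la_1(g,\mu)=\la_2(g,\mu)<\la_3(g,\mu).
\end{equation}

For small $\e>0$ define $2\pi$-periodic functions of $t\in\R$ by
\[
r_\e:=(1+\e\cos t)^{-1/2},\qquad U_\e:=r_\e\exp\big({\rm i}(t+\e\sin t)\big),\qquad\rho_\e:=r_\e^{-4}-\frac{r_\e''}{r_\e}.
\]
A direct computation gives $-U_\e''=\rho_\e U_\e$. Moreover $\rho_\e\to1$ smoothly as $\e\to0$, and
\[
\frac1{2\pi}\int_0^{2\pi}\rho_\e\,dt=\frac1{2\pi}\int_0^{2\pi}\Big(r_\e^{-4}-\frac{(r_\e')^2}{r_\e^2}\Big)dt=1+\frac38\e^2+O(\e^3).
\]

Let $\mu_\e:=\rho_\e(\theta)\mu$. The real and imaginary parts of $U_\e(\theta)$ are two independent eigenfunctions for $\mu_\e$ with eigenvalue $\la_1(g,\mu)$. For small $\e$ we have $\la_3(g,\mu_\e)>\la_1(g,\mu)$ by \eqref{eq_double}, and therefore $\la_1(g,\mu_\e)=\la_1(g,\mu)$.

The image of $\mu$ under $\theta$ is the uniform probability measure on the circle, because
\[
\int_MU''(\theta)V\dV=\int_M\Delta_g\big(U(\theta)\big)\dV=0
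\]
for every smooth periodic $U$. Hence $\mu_\e(M)=1+\frac38\e^2+O(\e^3)>1$ for small $\e>0$. The probability measures $\mu_\e/\mu_\e(M)$ converge smoothly to $\mu$, and their first eigenvalue is $\mu_\e(M)\la_1(g,\mu)>\la_1(g,\mu)$.
\end{proof}

\end{document}
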